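\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,url}
\usepackage{booktabs}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sij}{S_{i \rightarrow j}}
\newcommand{\Rij}{R_{i \rightarrow j}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Regenerating codes with optimal disk access}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study exact repair when each helper is charged for the number $\beta$ of symbols that it reads from disk. The positions that it reads may depend on the failed node but not on the other helpers. We prove an outer bound for all parameters $(N,k,d)$, valid for nonlinear codes, and we construct codes that meet it. This gives the complete trade-off between storage and disk access for $k=d$ and for $k \leq 2$. For the remaining parameters it gives the trade-off outside an interval of relative length $(k-1)/(N-1)$ next to the minimum storage point. The trade-off depends on the number $N$ of nodes. For all $k$ and $d$ we find its limit as $N$ grows: with $p = \beta/\alpha \leq 1/(d+1-k)$, the optimal ratio of file size to node size tends to $k - (1/p-(d+1-k))(1-(1-p)^k)$.
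\end{abstract}

\section{Introduction}

An $(N,k,d)$ regenerating code \cite{DGWWR10} spreads a file of size $B$ over $N$ nodes of size $\alpha$. Any $k$ nodes determine the file, and a lost node can be restored from any $d$ helpers that send $\beta$ symbols each. Every such code satisfies the cut-set bounds
\begin{equation} \label{eqcut}
B \leq (k-\ell)\alpha + \binom{\ell}{2}\beta + \ell(d+1-k)\beta, \qquad 0 \leq \ell \leq k.
\end{equation}
They are tight for functional repair, where the new node may differ from the lost one. For exact repair they are not tight \cite{T14}. Duursma \cite{D15} improved them by isolating error terms in their proof. For linear codes with $k=d=N-1$ his bound agrees with that of Prakash and Krishnan \cite{PK15} and is attained by layered codes \cite{TSAVK15}. Building on his argument, Tian \cite{T26} recently removed the linearity assumption. Together with determinant codes \cite{EM16} this settles the trade-off between storage and bandwidth for $k=d$, and the answer is independent of $N$. For $k<d$ the best known constructions are the cascade codes \cite{EM19} and the moulin codes \cite{DLW20}. Their parameters are also independent of $N$.

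Bandwidth is only one cost of a repair. A helper may have to read its whole disk to compute the $\beta$ symbols that it sends. If the number of symbols \emph{read} is limited to $\beta$, the helper may as well forward them unchanged, and one speaks of a help-by-transfer code. For functional repair this restriction is free: such codes reach all corner points of (\ref{eqcut}) \cite{GS26,AO26}. For exact repair it is free at the minimum storage (MSR) point \cite{YB17}. When $N=d+1$ it is also free at the minimum bandwidth (MBR) point \cite{SRKR12}, and layered codes and their concatenations \cite{TSAVK15,DL19} supply interior points. For $N>d+1$, Shah \cite{Shah13} showed that the MBR point cannot be attained. We know of no earlier result that determines the trade-off between storage and disk access for $N>d+1$, apart from the MSR point and its immediate neighborhood.

This paper determines that trade-off, with the exception described in Section \ref{Sres}. The outer bound starts from the data collection scheme in \cite{D15} and uses that the read sets of one helper must overlap. Most of the work goes into showing that this bound can be met. The codes use the exterior algebra of a space of dimension $N-1$. For $k<d$ their coefficients are matrices that need not commute, and their existence follows from a theorem on noncommutative rank.

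\subsection{Notation}

We take $1 \leq k \leq d \leq N-1$ and write
\[
n = N-1, \qquad r = d-k, \qquad w = n-k .
\]
Thus $n$ is the number of nodes that a given node may be asked to help. A binomial coefficient $\binom{a}{b}$ is zero unless $0 \leq b \leq a$.

The file is a random variable $M$ with $H(M)=B$. Node $i$ stores a word $W_i$ of $\alpha$ symbols from a finite alphabet, given by an arbitrary function of $M$. Entropies are measured in symbols. For $j \neq i$ there is a \emph{read set} $\Rij \subset [1,\alpha]$ of at most $\beta$ positions, and $\Sij$ is the restriction of $W_i$ to $\Rij$. A \emph{help-by-transfer code} is such a system with
\[
\begin{array}{lll}
\text{(Data collection)} & H(M \mid W_K) = 0 & \text{for $|K| = k$,} \\[0.5ex]
\text{(Repair)} & H(W_j \mid S_{I \rightarrow j}) = 0 & \text{for $|I| = d$, $j \notin I$.}
\end{array}
\]
Here $W_K = (W_i : i \in K)$ and $S_{I \rightarrow j} = (\Sij : i \in I)$. We also use $S_{i \rightarrow J} = (\Sij : j \in J)$.

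As in \cite{D15}, the helper data $\Sij$ does not depend on the set $I$. So the new node can send its request to all nodes and proceed with the first $d$ replies. Appendix \ref{A22} shows that this convention matters.

For $0 \leq p \leq 1$ the \emph{capacity} $c_N(p)$ is the supremum of $B/\alpha$ over all $(N,k,d)$ help-by-transfer codes with $\beta \leq p\alpha$, over all alphabets. It is nondecreasing in $p$. It is nonincreasing in $N$, because a node can be deleted from a code.

For a position $x$ at node $i$, let $\mu(i,x)$ be the number of $j$ with $x \in \Rij$. The \emph{profile} of the code is the distribution of $\mu = \mu(i,x)$ for a uniformly random pair $(i,x)$. Counting the read sets gives
\begin{equation} \label{eqmean}
\E \mu \leq n \beta/\alpha .
\end{equation}

\begin{figure}
\[
\begin{array}{cccccc}
\toprule
\text{helper} & j=1 & j=2 & j=3 & ~~ & \text{fraction of the node that is read} \\
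\midrule
1 & \cdot & \cdot & \cdot & & 0 \\
2 & S_{2 \rightarrow 1} & \cdot & \cdot & & \E\, b_1(\mu) \\
3 & S_{3 \rightarrow 1} & S_{3 \rightarrow 2} & \cdot & & \E\, b_2(\mu) \\
4 & S_{4 \rightarrow 1} & S_{4 \rightarrow 2} & S_{4 \rightarrow 3} & & \E\, b_3(\mu) \\
5 & S_{5 \rightarrow 1} & S_{5 \rightarrow 2} & S_{5 \rightarrow 3} & & \E\, b_3(\mu) \\
\bottomrule
\end{array}
\]
\caption{Helper data that determines the file, for $k=3$ and $d=4$. The last column is an average over the choice of the five nodes.}
\label{F1}
\end{figure}

\subsection{Outline and Results} \label{Sres}

A position that is read for $s$ of the $n$ other nodes is read for at least one of $c$ randomly chosen nodes with probability
\[
b_c(s) = 1 - \binom{n-s}{c} \Big/ \binom{n}{c} = 1 - \binom{n-c}{s} \Big/ \binom{n}{s}.
\]
Adding these probabilities over the rows of Figure \ref{F1} gives
\[
\Phi(s) = \sum_{c=1}^{k-1} b_c(s) + (d+1-k)\, b_k(s), \qquad s = 0,1,\ldots,n.
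\]
We extend $\Phi$ to the interval $[0,n]$ by linear interpolation. Section \ref{Sout} proves the outer bound.

\medskip

(Theorem \ref{Tout}) For all $(N,k,d)$ and all $p$, \; $c_N(p) \leq \min\{k, \Phi(np)\}$.

\medskip

In Section \ref{Scode} we construct a code with $B = \alpha\, \E \Phi(\mu)$ for every rational profile that satisfies $k$ linear inequalities (Theorem \ref{Tcode}). No code with the same profile does better. In Section \ref{Strade} we choose the profile and obtain the main result.

\medskip

(Theorem \ref{Tmain}) If $k=d$, or if
\[
(d+1-k)\, p \leq 1 - \frac{k-1}{N-1},
\]
then $c_N(p) = \Phi(np)$. If $(d+1-k)\, p \geq 1$ then $c_N(p) = k$.

\medskip

Corollary \ref{Ck2} fills in the remaining values of $p$ for $k=2$. The points that can be reached for every number of nodes have a closed description.

\medskip

(Theorem \ref{Tlim}) For all $k \leq d$ and $0 < p \leq 1/(d+1-k)$,
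\[
\lim_{N \rightarrow \infty} c_N(p) = k - \Big( \frac{1}{p} - (d+1-k) \Big) \big( 1-(1-p)^k \big).
\]
For $k \geq 2$ and $p < 1/(d+1-k)$, every $c_N(p)$ is strictly larger than the limit.

\medskip

One case is left open. For $3 \leq k < d$ we do not determine $c_N(p)$ in the interval $1 - \frac{k-1}{N-1} < (d+1-k)p < 1$. This interval is short when $N$ is large compared with $k$, but it covers most of the range when $N$ is close to $k$. Inside it, Theorem \ref{Tlim} gives $c_N(p)$ up to an explicit term of order $1/N$. We make no attempt to keep the node size $\alpha$ small. It is in general exponential in $N$.

\section{An outer bound for disk access} \label{Sout}

The bound (\ref{eqcut}) for $\ell=k$ charges $\beta$ for each entry in Figure \ref{F1}. We keep the entries of each row together. The joint entropy of the data sent by one helper also appears in earlier bounds for the bandwidth, such as \cite{SRKR12,D14}.

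\begin{lemma} \label{Lrows}
For any $d+1$ distinct nodes, labeled $1, \ldots, d+1$,
\[
B \leq \sum_{i=2}^{k} H(S_{i \rightarrow [1,i-1]}) + \sum_{i=k+1}^{d+1} H(S_{i \rightarrow [1,k]}).
\]
\end{lemma}
\begin{proof}
Let $S$ be the collection of all $\Sij$ with $j \leq k$ and $j < i \leq d+1$. Let $j \leq k$, and suppose that $S$ determines $W_1, \ldots, W_{j-1}$. Then it determines $\Sij$ for $i<j$, and it contains $\Sij$ for $j<i\leq d+1$. So it determines $W_j$. By induction $S$ determines $W_{[1,k]}$ and therefore $M$. Now bound $H(S)$ by the sum of the entropies of its rows.
\end{proof}

For general helper data the entries of a row can be independent. For read sets they overlap, by an amount that depends on $N$. To measure the overlap we sort the positions by the number of times that they are read, as is done for uncoded caches in \cite{YMA18}.

\begin{proposition} \label{Pprof}
Every help-by-transfer code satisfies $B \leq \alpha\, \E \Phi(\mu)$.
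\end{proposition}
\begin{proof}
The variable $S_{i \rightarrow J}$ is determined by the symbols of $W_i$ in the union of the sets $\Rij$, $j \in J$. Its entropy is at most the size of this union. If $J$ is a uniformly random set of $c$ nodes other than $i$, then the position $x$ lies in the union with probability $b_c(\mu(i,x))$. So for a random node $i$ and a random such $J$, the average of $H(S_{i \rightarrow J})$ is at most $\alpha\, \E\, b_c(\mu)$. Take the average of Lemma \ref{Lrows} over all ordered choices of $d+1$ nodes.
\end{proof}

\begin{lemma} \label{Ljen}
The function $\Phi$ is nondecreasing and concave. For $k \geq 2$ its second differences at the integers are strictly negative. For $n \geq 2$ and any random variable $\mu$ with values in $\{0,\ldots,n\}$,
\[
0 \leq \Phi(\E\mu) - \E\Phi(\mu) \leq \frac{dk(k-1)}{2n(n-1)} \operatorname{Var}(\mu).
\]
\end{lemma}
\begin{proof}
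The first and second forward differences of $b_c$ at $s$ are
\[
\binom{n-s-1}{c-1} \Big/ \binom{n}{c} \qquad \text{and} \qquad - \binom{n-s-2}{c-2} \Big/ \binom{n}{c}.
\]
The first is nonnegative. The second lies between $-c(c-1)/(n(n-1))$ and $0$, and it is negative for $c=2$. This proves the claims about $\Phi$, and Jensen's inequality gives the lower bound.

Counted with multiplicity, $\Phi$ is a sum of $d$ functions $b_c$ with $c \leq k$. So with $\kappa = dk(k-1)/(n(n-1))$ the sequence $\Phi(s) + \kappa s^2/2$ is convex. Its linear interpolation at a point $y$ is at least $\Phi(y) + \kappa y^2/2$. Jensen's inequality for this interpolation gives the upper bound.
\end{proof}

\begin{theorem} \label{Tout}
For all $(N,k,d)$ and $0 \leq p \leq 1$, \; $c_N(p) \leq \min\{k, \Phi(np)\}$.
\end{theorem}
\begin{proof}
Data collection gives $B \leq k\alpha$. Proposition \ref{Pprof}, Lemma \ref{Ljen} and (\ref{eqmean}) give $B/\alpha \leq \Phi(\E\mu) \leq \Phi(np)$.
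\end{proof}

\begin{remark}
The theorem still holds if a helper chooses each position after seeing the symbols that it has already read. The sets $\Rij$ then depend on $W_i$. Run the reading procedures for $j \in J$ in a fixed order, and record a symbol only when its position is new. This is a prefix-free description of $S_{i \rightarrow J}$. So $H(S_{i \rightarrow J})$ is at most the expected size of the union, and the proof goes through with one more expectation.
\end{remark}

\section{Codes that meet the outer bound} \label{Scode}

Put
\[
\zeta(j) = \binom{w}{j} - r \binom{w}{j-1}.
\]
Then $\zeta(0)=1$, and $\zeta(j)=0$ for $j<0$ and for $j>w+1$. In the remaining range
\begin{equation} \label{eqzeta}
\zeta(j) = \binom{w}{j-1} \frac{N-k-(r+1)j}{j}, \qquad 1 \leq j \leq w+1.
\end{equation}
In particular $\zeta(j) \geq 0$ for $j \leq (N-k)/(r+1)$, and $\zeta(j) \leq 0$ for larger $j$. We call a distribution $P$ on $\{0, \ldots, n\}$ \emph{admissible} if
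\begin{equation} \label{eqadm}
z_h(P) := \sum_{s=0}^n P(s)\, \zeta(s+1-h) \Big/ \binom{n}{s} ~\geq~ 0, \qquad 1 \leq h \leq k.
\end{equation}
We will build a code for every admissible $P$ with rational values. Its size will be compared with $\Phi$ through the formula
\begin{equation} \label{eqPhi}
\binom{n}{s} \Phi(s) = d \binom{n}{s} - \binom{n}{s+1} + \binom{w}{s+1} - r \binom{w}{s}.
\end{equation}
This follows from $\Phi = b_1 + \cdots + b_k + r b_k$ and $\sum_{c=1}^k \binom{n-c}{s} = \binom{n}{s+1} - \binom{w}{s+1}$.

We work over the algebraic closure $F$ of a finite field. The construction uses finitely many elements of $F$ and only needs certain ranks to be right, so the resulting code is defined over a finite field. Exterior powers of negative degree are zero.

Choose distinct $\gamma_1, \ldots, \gamma_N \in F$, and write
\[
(v_i, y_i) = \prod_{j \neq i} (\gamma_i - \gamma_j)^{-1} \cdot (1, \gamma_i, \ldots, \gamma_i^{d-1}) ~\in~ F^k \oplus F^r.
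\]
Any $d$ of these vectors are independent, and any $k$ of the $v_i$ are independent. Since $d-1 \leq N-2$, Lagrange interpolation shows that $\sum_i (v_i,y_i) = 0$.

Let $U$ be the space spanned by $u_1, \ldots, u_N$ with the single relation $\sum_i u_i = 0$. It has dimension $n$, and any $n$ of the $u_i$ form a basis. For a set $T$ of nodes, $u_T$ is the wedge product of the $u_i$, $i \in T$, in increasing order. The map $\pi : U \rightarrow F^k$, $u_i \mapsto v_i$, is onto. Its kernel $U_0$ has dimension $w$.

Choose integers $x_0, \ldots, x_n \geq 0$ proportional to $P(s)/\binom{n}{s}$, and an integer $g \geq 1$. Let
\[
X_s = F^{x_s} \otimes F^g, \qquad V_s = X_s^k \oplus X_s^r, \qquad 0 \leq s \leq n.
\]
The code depends on linear maps
\[
Y_s : U \otimes X_s \rightarrow X_s^r, \qquad \quad J_{s,t} : X_s \rightarrow \Lambda^{t-s-1} U_0 \otimes X_t^r \quad (s<t).
\]
These maps and $g$ are chosen in the proof of Theorem \ref{Tcode}. Define $G_s : U \otimes X_s \rightarrow V_s$ by
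\[
G_s(u \otimes \xi) = \big( \pi(u) \otimes \xi,\; Y_s(u \otimes \xi) \big),
\]
where $F^k \otimes X_s = X_s^k$. The space of symbols and the space of checks are
\[
\cA = \bigoplus_s \Lambda^s U \otimes V_s, \qquad \cC = \bigoplus_s \Lambda^{s+1} U \otimes X_s.
\]
For $\omega = e_1 \wedge \cdots \wedge e_j$ let $\omega^{(a)}$ denote the product with $e_a$ omitted. Define $D : \cC \rightarrow \cA$, for $\omega = e_1 \wedge \cdots \wedge e_{s+1}$ and $\xi \in X_s$, by
\begin{equation} \label{eqD}
D(\omega \otimes \xi) = \sum_{a=1}^{s+1} (-1)^{a-1}\, \omega^{(a)} \otimes G_s(e_a \otimes \xi) + \sum_{t>s} \omega \wedge J_{s,t}(\xi).
\end{equation}
The right side is multilinear and alternating in the $e_a$, so $D$ is well defined. The term with index $t$ lies in $\Lambda^t U \otimes X_t^r$. For $0 \leq h \leq k$ we also need
\[
\cA_h = \bigoplus_s \Lambda^{s-h} U_0 \otimes X_s^r, \qquad \cC_h = \bigoplus_s \Lambda^{s+1-h} U_0 \otimes X_s.
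\]
Note that $\cA_0 \subset \cA$ and $\cC_0 \subset \cC$.

\medskip

(The code) A file is a linear functional $\phi$ on $\cA$ that vanishes on $D(\cC) + \cA_0$. Node $i$ stores the symbols
\begin{equation} \label{eqnode}
\phi \big( u_T \otimes G_s(u_i \otimes \xi) \big), \qquad 0 \leq s \leq n, \quad |T| = s, \quad i \notin T, \quad \xi \text{ in a fixed basis of } X_s.
\end{equation}
The read set $\Rij$ consists of the positions with $j \in T$.

\medskip

The first sum in (\ref{eqD}) is the relation behind determinant codes \cite{EM16}, in the multilinear form of \cite{DLW20}. The second sum plays the part of the injection in cascade codes \cite{EM19}. Two ingredients are added here. The space $U$ has dimension $N-1$, so that one basis at node $i$ contains the helper data for all other nodes. And the maps $Y_s$ have matrix coefficients.

\begin{lemma} \label{Lsize}
The code has profile $P$, with $n\beta = \alpha\, \E\mu$. The space of files has dimension at least $\alpha\, \E\Phi(\mu)$.
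\end{lemma}
\begin{proof}
Each node has $g x_s \binom{n}{s}$ positions with $|T|=s$, and each of them is read for $s$ nodes. A fraction $s/n$ of them lies in any given read set. This proves the first claim.

For $e \in U_0$ we have $G_s(e \otimes \xi) \in X_s^r$. Hence $D(\cC_0) \subset \cA_0$, and the space of files has dimension at least
\[
\dim \cA - (\dim \cC - \dim \cC_0) - \dim \cA_0 = g \sum_s x_s \left( d \binom{n}{s} - \binom{n}{s+1} + \binom{w}{s+1} - r \binom{w}{s} \right).
\]
Now use (\ref{eqPhi}).
\end{proof}

\begin{lemma} \label{Lrep}
Suppose that
\begin{equation} \label{eqmds}
\sum_{i \in I} G_s(u_i \otimes X_s) = V_s \qquad \text{for all $s$ and all sets $I$ of $d$ nodes.}
\end{equation}
Then $S_{I \rightarrow j}$ determines $W_j$ whenever $|I|=d$ and $j \notin I$.
\end{lemma}
\begin{proof}
The $u_l$ with $l \neq i$ form a basis of $U$ that contains $u_j$. So the $u_T$ with $|T|=s$, $i \notin T$ and $j \in T$ form a basis of $u_j \wedge \Lambda^{s-1} U$. Thus $\Sij$ determines $\phi$ on $(u_j \wedge \Lambda^{s-1} U) \otimes G_s(u_i \otimes X_s)$ for each $s$. By (\ref{eqmds}), $S_{I \rightarrow j}$ determines $\phi$ on
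\[
\mathcal{K} = \bigoplus_s (u_j \wedge \Lambda^{s-1} U) \otimes V_s .
\]
Let $\omega \in \Lambda^s U$ and $\xi \in X_s$. In the expansion (\ref{eqD}) of $D( (u_j \wedge \omega) \otimes \xi)$, every term after the first keeps the factor $u_j$. So
\[
D \big( (u_j \wedge \omega) \otimes \xi \big) \in \omega \otimes G_s(u_j \otimes \xi) + \mathcal{K}.
\]
Since $\phi$ vanishes on the left side, the symbol $\phi(\omega \otimes G_s(u_j \otimes \xi))$ is determined.
\end{proof}

Data collection reduces to $k$ linear maps that are the same for all sets of $k$ nodes. For $1 \leq h \leq k$ define $D_h : \cC_h \rightarrow \cA_h$ as follows. For $\xi \in X_s$ and $\omega = e_1 \wedge \cdots \wedge e_{s+1-h}$, with all $e_a \in U_0$,
\begin{equation} \label{eqDh}
D_h(\omega \otimes \xi) = \sum_{a=1}^{s+1-h} (-1)^{h+a-1}\, \omega^{(a)} \otimes Y_s(e_a \otimes \xi) + \sum_{t>s} \omega \wedge J_{s,t}(\xi).
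\end{equation}

\begin{lemma} \label{Lcoll}
If $D_1, \ldots, D_k$ are onto, then any $k$ nodes determine $\phi$.
\end{lemma}
\begin{proof}
Let $K$ be a set of $k$ nodes, and let $U_K$ be the span of the $u_i$, $i \in K$. The map $\pi$ restricts to an isomorphism $U_K \rightarrow F^k$. Hence
\[
U = U_K \oplus U_0, \qquad V_s = G_s(U_K \otimes X_s) \oplus X_s^r.
\]
With $\mathcal{W} = \bigoplus_s \Lambda^s U \otimes G_s(U_K \otimes X_s)$ this gives
\[
\cA = \mathcal{W} \oplus \bigoplus_{H \subset K} u_H \wedge \cA_{|H|}.
\]
Suppose that the nodes in $K$ store only zeros. We show that $\phi=0$. The $u_T$ in (\ref{eqnode}) span $\Lambda^s U$, so $\phi$ vanishes on $\mathcal{W}$. It vanishes on $\cA_0$ by definition.

Let $H \subset K$ have size $h \geq 1$, and let $\omega \otimes \xi \in \cC_h$ be as in (\ref{eqDh}). In the expansion of $D((u_H \wedge \omega) \otimes \xi)$, the terms that omit a factor of $u_H$ lie in $\mathcal{W}$. The other terms add up to $u_H \wedge D_h(\omega \otimes \xi)$. So $\phi$ vanishes on $u_H \wedge D_h(\cC_h) = u_H \wedge \cA_h$.
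\end{proof}

Condition (\ref{eqadm}) says that $\dim \cC_h \geq \dim \cA_h$. With scalar coefficients this is not enough to make $D_h$ onto. For example, take $(N,k,d) = (6,2,3)$, $x_2=1$, all other $x_s=0$, and $g=1$. Then $D_1$ is a contraction $\Lambda^2 F^3 \rightarrow F^3$. It is given by an alternating $3 \times 3$ matrix and is always singular. Taking $g>1$ removes this obstacle, by the following known theorem. For a space $\cL$ of linear maps, $\cL(Z)$ denotes the span of the images of a subspace $Z$.

\begin{theorem}[Noncommutative rank, see \cite{IQS17,IQS18,DM17}] \label{Tnc}
Let $Q$ and $Q'$ be vector spaces of the same finite dimension over an algebraically closed field $F$, and let $\cL \subset \Hom(Q,Q')$ be a linear subspace. Suppose that $\dim \cL(Z) \geq \dim Z$ for every subspace $Z \subset Q$. Then $\cL \otimes \End(F^g)$ contains an invertible map for some $g \geq 1$.
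\end{theorem}

The noncommutative rank of multiplication between two exterior powers was studied in \cite{DM18}. We need a version with several degrees at once.

\begin{proposition} \label{Ponto}
Let $1 \leq h \leq k$ and $z_h(P) \geq 0$. Then $D_h$ is onto for some $g \geq 1$ and some choice of the maps $Y_s$ and $J_{s,t}$.
\end{proposition}
\begin{proof}
The map $D_h$ depends linearly on the $Y_s$ and $J_{s,t}$. Let $\cL$ be the space of all maps $D_h$ that occur for $g=1$. The maps that occur for general $g$ are then the elements of $\cL \otimes \End(F^g)$. Until the last paragraph of the proof we take $g=1$. Write $\cC_h = \bigoplus_s \cC_{h,s}$ and $\cA_h = \bigoplus_s \cA_{h,s}$ for the decompositions in the definition.

We have $\dim \cC_{h,s} - \dim \cA_{h,s} = x_s\, \zeta(s+1-h)$. These numbers are nonnegative up to some index and nonpositive after it, and their sum is nonnegative because $z_h(P) \geq 0$. Therefore
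\begin{equation} \label{eqhall}
\sum_{s < s_0} \dim \cA_{h,s} \leq \sum_{s < s_0} \dim \cC_{h,s} \qquad \text{for every $s_0$.}
\end{equation}

Put $\delta(Z) = \dim Z - \dim \cL(Z)$. We claim that
\begin{equation} \label{eqdef}
\delta(Z) \leq \dim \cC_h - \dim \cA_h \qquad \text{for every subspace $Z \subset \cC_h$.}
\end{equation}
Since $\cL(Z_1+Z_2) = \cL(Z_1)+\cL(Z_2)$ and $\cL(Z_1 \cap Z_2) \subset \cL(Z_1) \cap \cL(Z_2)$, we have
\[
\delta(Z_1+Z_2) + \delta(Z_1 \cap Z_2) \geq \delta(Z_1) + \delta(Z_2).
\]
So a sum of two maximizers of $\delta$ is a maximizer, and there is a unique largest maximizer $Z$. It suffices to prove (\ref{eqdef}) for this $Z$.

The group $\GL(U_0) \times \prod_s \GL(X_s)$ acts on $\cC_h$ and $\cA_h$. It preserves $\cL$, because the $J_{s,t}$ and the restrictions of the $Y_s$ to $U_0 \otimes X_s$ are arbitrary. So it preserves $Z$. The nonzero $\cC_{h,s}$ are irreducible representations of this group, in any characteristic: the standard basis vectors have distinct weights and are permuted transitively up to sign. They are pairwise nonisomorphic, as one sees from the action of the scalars in the groups $\GL(X_s)$. Hence $Z$ is a sum of some of the $\cC_{h,s}$.

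If $Z=0$ then (\ref{eqdef}) is the case $s_0 = n+1$ of (\ref{eqhall}). Otherwise let $s_0$ be the least index with $0 \neq \cC_{h,s_0} \subset Z$. The contractions of the nonzero space $\Lambda^{s_0+1-h} U_0$ span $\Lambda^{s_0-h} U_0$. Varying $Y_{s_0}$ alone, we find that $\cL(Z)$ contains $\cA_{h,s_0}$. For $t>s_0$ we have
\[
\Lambda^{s_0+1-h} U_0 \wedge \Lambda^{t-s_0-1} U_0 = \Lambda^{t-h} U_0.
\]
Varying $J_{s_0,t}$ alone, we find that $\cL(Z)$ contains $\cA_{h,t}$. So the codimension of $\cL(Z)$ is at most the left side of (\ref{eqhall}), while the codimension of $Z$ is at least the right side. This proves (\ref{eqdef}).

Finally, let $Q_0$ be a space of dimension $\dim \cC_h - \dim \cA_h$, and let
\[
\cL' = \cL \oplus \Hom(\cC_h, Q_0) \subset \Hom(\cC_h, \cA_h \oplus Q_0).
\]
For any $Z \neq 0$ we have $\cL'(Z) = \cL(Z) \oplus Q_0$, which has dimension at least $\dim Z$ by (\ref{eqdef}). By Theorem \ref{Tnc} some element of $\cL' \otimes \End(F^g)$ is invertible. Its component in $\cL \otimes \End(F^g)$ is onto.
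\end{proof}

\begin{theorem} \label{Tcode}
Let $P$ be an admissible distribution with rational values. Then there is a linear $(N,k,d)$ help-by-transfer code over a finite field with profile $P$ and
\[
\beta = \alpha\, \E\mu / n, \qquad B = \alpha\, \E\Phi(\mu).
\]
\end{theorem}
\begin{proof}
If $D_h$ can be made onto for some value of $g$, then block diagonal maps make it onto for every multiple of that value. By Proposition \ref{Ponto} we can therefore fix one $g$ for which each of $D_1, \ldots, D_k$ is onto for some choice of maps. Condition (\ref{eqmds}) holds for the choice $Y_s(u_i \otimes \xi) = y_i \otimes \xi$, which is well defined because $\sum_i y_i = 0$.

Each of these finitely many conditions defines a nonempty Zariski open subset of the affine space of all $(Y_s, J_{s,t})$. Take a point in the intersection, and a finite field over which all the data are defined. Let the file $\phi$ be uniformly distributed. By Lemmas \ref{Lrep} and \ref{Lcoll} we obtain a help-by-transfer code. Lemma \ref{Lsize} gives its profile and $B \geq \alpha\, \E\Phi(\mu)$, and Proposition \ref{Pprof} gives equality.
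\end{proof}

\begin{remark}
For $k=d$ we have $r=0$. Then every $P$ is admissible and there are no maps to choose. The code is explicit, with $g=1$, over any field with at least $N$ elements.
\end{remark}

\section{The trade-off between storage and disk access} \label{Strade}

We apply Theorem \ref{Tcode} to two families of profiles. For $0 \leq p \leq 1$, let $P_p$ be the distribution with mean $np$ that is supported on the integers $\lfloor np \rfloor$ and $\lceil np \rceil$. For this profile $\E\Phi(\mu) = \Phi(np)$. Let $P'_p$ be the binomial distribution with parameters $n$ and $p$. For this profile $\E\, b_c(\mu) = 1-(1-p)^c$, and summing over $c$ gives, for $p>0$,
\[
\E\Phi(\mu) = \Psi(p) := k - \Big( \frac{1}{p} - (r+1) \Big) \big( 1-(1-p)^k \big).
\]

\begin{lemma} \label{Ladm}
The profile $P_p$ is admissible if $r=0$ or if $np \leq (N-k)/(r+1)$. The profile $P'_p$ is admissible if $p \leq 1/(r+1)$.
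\end{lemma}
\begin{proof}
The binomial theorem gives
\begin{equation} \label{eqbin}
z_h(P'_p) = p^{h-1} (1-p)^{k-h} \big( 1-(r+1)p \big),
\end{equation}
which proves the second claim.

For $r=0$ all $\zeta(j)$ are nonnegative. So let $r \geq 1$, and put $m = \lfloor (N-k)/(r+1) \rfloor$. Since $N-k = w+1 \geq r+1$, we have $1 \leq m \leq w$. If $np \leq m$ then all terms in (\ref{eqadm}) are nonnegative. Suppose that $np = m+\theta$ with $0<\theta<1$. The terms are still nonnegative for $h \geq 2$. For $h=1$ we use (\ref{eqzeta}) in the form
\[
\zeta(j) \Big/ \binom{n}{j} = a_j \big( N-k-(r+1)j \big), \qquad a_j = \binom{w}{j-1} \Big/ \left( j \binom{n}{j} \right).
\]
Here $a_{m+1}/a_m = (w-m+1)/(n-m) \leq 1$. The factor $N-k-(r+1)j$ is negative for $j=m+1$, so replacing $a_{m+1}$ with $a_m$ does not increase the sum. Thus
\[
z_1(P_p) \geq a_m \big( N-k-(r+1)(m+\theta) \big) \geq 0. \qedhere
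\]
\end{proof}

\begin{theorem} \label{Tmain}
Let $0 \leq p \leq 1$. If $k=d$, or if $(d+1-k)p \leq 1-(k-1)/(N-1)$, then
\[
c_N(p) = \Phi(np).
\]
If $(d+1-k)p \geq 1$ then $c_N(p)=k$. In both cases the capacity is attained by a linear code when $p$ is rational.
\end{theorem}
\begin{proof}
The upper bounds are Theorem \ref{Tout}. The first hypothesis is the condition in Lemma \ref{Ladm} for $P_p$. For rational $p$, Theorem \ref{Tcode} then gives a code with $\beta = p\alpha$ and $B = \alpha\, \Phi(np)$. Irrational $p$ follow by approximation from below. For the second claim use $P'_p$ with $p = 1/(r+1)$, where $\Psi(p)=k$.
\end{proof}

By (\ref{eqPhi}), the corner points of the trade-off in the first range are proportional to
\[
(\alpha, \beta, B) = \left( \binom{n}{s},\; \binom{n-1}{s-1},\; d\binom{n}{s} - \binom{n}{s+1} + \binom{n-k}{s+1} - (d-k)\binom{n-k}{s} \right).
\]
Here $1 \leq s \leq (N-k)/(d+1-k)$ for $k<d$, and $1 \leq s \leq n$ for $k=d$. For $k=d=N-1$ these are the parameters of the layered codes. For $k=1$ the two ranges in the theorem cover all $p$. For $k=2$ the interval between them is governed by the cut-set bound.

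\begin{corollary} \label{Ck2}
For $k=2$ and all $N$, $d$ and $p$,
\[
c_N(p) = \min \{ \Phi(np),\; 1+(d-1)p,\; 2 \}.
\]
\end{corollary}
\begin{proof}
The upper bound is Theorem \ref{Tout} together with (\ref{eqcut}) for $\ell=1$. For the lower bound we may assume that $r \geq 1$ and that $p$ is rational.

Let $P$ be an admissible rational profile. Vandermonde's identity and (\ref{eqPhi}) show that the code of Theorem \ref{Tcode} satisfies
\[
2\alpha - B = \alpha \big( 2z_1(P) + z_2(P) \big), \qquad \alpha - (r+1)\beta = \alpha \big( z_1(P) + z_2(P) \big).
\]
So $B = \alpha + (d-1)\beta$ whenever $z_1(P)=0$.

Let $m$ be as in the proof of Lemma \ref{Ladm}. On $m \leq np \leq m+1$ the function $z_1(P_p)$ is affine in $p$, nonnegative at the left end and negative at the right end, while $z_2(P_p) \geq 0$. Let $p_0$ be its zero. For $p \leq p_0$ the profile $P_p$ is admissible and attains $\Phi(np)$. For $p_0 \leq p \leq 1/(r+1)$, take the convex combination of $P_{p_0}$ and $P'_{1/(r+1)}$ that has mean $np$. By (\ref{eqbin}) it is admissible with $z_1=0$, so it attains $1+(d-1)p$. For $p \geq 1/(r+1)$ use Theorem \ref{Tmain}.
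\end{proof}

\begin{theorem} \label{Tlim}
For $N \geq 3$ and $0 < p \leq 1/(d+1-k)$,
\[
\Psi(p) \leq c_N(p) \leq \Psi(p) + \frac{dk(k-1)\, p(1-p)}{2(N-2)}.
\]
In particular $c_N(p)$ decreases to $\Psi(p)$ as $N \rightarrow \infty$. If $k \geq 2$ and $p < 1/(d+1-k)$, then $c_N(p) > \Psi(p)$ for every $N$.
\end{theorem}
\begin{proof}
The lower bound is Theorem \ref{Tcode} for the profile $P'_p$, with approximation from below for irrational $p$. For the upper bound, combine Theorem \ref{Tout} with Lemma \ref{Ljen} for the same profile, which has variance $np(1-p)$.

Now let $k \geq 2$ and $p < 1/(d+1-k)$. The binomial distribution has full support and $\Phi$ is not affine, so $\Phi(np) > \Psi(p)$. For all large $N$ we have $c_N(p) = \Phi(np)$ by Theorem \ref{Tmain}. The claim for smaller $N$ follows because $c_N(p)$ is nonincreasing in $N$.
\end{proof}

For $k=d$ we can compare with the optimal trade-off for bandwidth \cite{T26}. Take $\alpha = d\beta$, as at the MBR point. If helpers may read everything, the optimal value of $B/\alpha$ is $(d+1)/2$ for every $N$. If they may read only $\beta$ symbols, it decreases from $(d+1)/2$ at $N=d+1$ to
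\[
\Psi(1/d) = 1 + (d-1)(1-1/d)^d.
\]
For large $d$ the two values have ratio close to $2/e$. This measures the loss whose existence was shown in \cite{Shah13}. For $k=d=3$ the optimal ratio $B/\beta$ is $6$, $16/3$ and $26/5$ for $N=4$, $5$ and $7$, and it tends to $43/9$.

\appendix

\section{Read sets that depend on the other helpers} \label{A22}

Suppose that a helper is told which other nodes take part in the repair, and may choose its read set accordingly. The codes of Section \ref{Scode} remain valid. We use $k=d=2$ to show that the outer bound survives in the smallest case, and that it fails in general.

\bigskip

(Four nodes) For $(N,k,d) = (4,2,2)$, Theorem \ref{Tmain} gives the region
\[
B \leq 3\beta, \qquad 3B \leq \alpha + 6\beta, \qquad B \leq \alpha+\beta.
\]
The first and last inequalities are cut-set bounds, and they hold in the wider model. So does the middle one. Take the indices $1,2,3$ cyclically, and let $R_j$ be the set that node $4$ reads when it repairs node $j$ together with node $j+1$. Repair node $j$ from nodes $4$ and $j+1$, and then node $j-1$ from nodes $4$ and $j$. The two repaired nodes determine the file, so
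\[
B \leq \beta + |R_j \cup R_{j-1}|, \qquad j = 1,2,3.
\]
A position that lies in $s$ of the sets $R_j$ lies in at most $s+1$ of the three unions. Adding the three inequalities gives $3B \leq 3\beta + (\alpha + 3\beta)$.

\bigskip

(Many nodes) For every $N \geq 3$ the wider model has an $(N,2,2)$ code with
\[
\alpha : \beta : B = 27 : 25 : 52.
\]
This point lies on the cut-set bound $B = \alpha+\beta$. For $k=d=2$ we have $\Phi(np) < 1+p$ whenever $n(1-p) > 1$. So the point violates Theorem \ref{Tout} for $N \geq 15$.

We first describe one block of the code. Let $a = 2^N$ and fix a set $Q$ of nodes. The data is a vector $\xi \in F^{2a}$, with a component $\xi_T \in F^2$ for each set $T$ of nodes. Choose pairwise independent $v_i \in F^2$, and linear maps $L : F^{2a} \rightarrow F^{a/2}$ and $G_j : F^{a/2} \rightarrow F^a$. Each node stores $a$ symbols:
\[
\text{node $i \notin Q$ stores } (\langle v_i, \xi_T \rangle)_T, \qquad \quad \text{node $j \in Q$ stores } (\xi_T)_{T \ni j} + G_j L \xi.
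\]

For a general choice of the maps, any two nodes determine $\xi$. This is clear for two nodes outside $Q$. Consider a pair that contains a node $j \in Q$. If all maps $G_l$ are zero, the linear map from $\xi$ to the contents of the pair has a kernel of dimension $a/2$. It is onto on the coordinates of the second node, so its image has a complement inside the coordinates of node $j$. Choose $L$ injective on the kernel, and let $G_j$ map onto this complement. The resulting map is invertible. So each pair imposes a nonempty open condition, and all of these can be met over a finite field.

Now take one block for each $\chi \in \{0,1,2\}^N$, with $Q = \{ i : \chi_i = 0 \}$. Let $t = 4 \cdot 3^{N-3}$. Require each of the $a/2$ coordinates of the vectors $L\xi$ to form, across the $3^N$ blocks, a word in an MDS code with redundancy $t$. Then $\alpha = 3^N a$, and we can take $B = 2 \cdot 3^N a - ta/2$.

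To repair node $j$ from nodes $i$ and $i'$, call a block good if $j \in Q$ and $i, i' \notin Q$. There are exactly $t$ good blocks. The helpers read all other blocks in full. This reveals $\xi$ in those blocks, and the MDS code then gives $L\xi$ in the good blocks. In a good block each helper reads only the $a/2$ symbols with $j \in T$. These give $(\xi_T)_{T \ni j}$, and with it the content of node $j$. So $\beta = 3^N a - ta/2$, and the parameters are as claimed.

\end{document}
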